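\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\renewcommand{\L}{\mathcal L}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
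\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title[Entropy Decay at All Temperatures]{Optimal Relative Entropy Decay for Quantum Spin Systems at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a weak logarithmic Sobolev inequality with volume-independent constants for every finite-range quantum spin Hamiltonian on $\IZ^d$, $d\geq 2$, at every positive temperature. It implies that along the Davies semigroup and the standard KMS-symmetric Gibbs samplers, the relative entropy per site is $O((\log t)^{-1/(d-1)})$, uniformly in the volume and the initial state. This rate is optimal. We also show that a class of bounded-degree interaction graphs admits a volume-independent rate at all temperatures if and only if it is hyperfinite.
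\end{abstract}

\maketitle

\section*{Introduction}

A quantum Markov semigroup that models the contact of a system with a heat bath can only lower the free energy, or equivalently, the relative entropy with respect to the Gibbs state. The decay is exponential precisely if the relative entropy is bounded by a multiple of the entropy production. This bound is the modified logarithmic Sobolev inequality. The equivalence can be found in \cite{KT13} for matrix algebras and was proved by Wirth \cite{Wir25} for arbitrary von Neumann algebras.

For a spin system on a finite set $\Lambda\subset\IZ^d$, the central question is whether the decay can be controlled independently of $\Lambda$. For noncommuting Hamiltonians, volume-independent modified logarithmic Sobolev inequalities have recently been obtained for spin chains and at high temperature \cite{CDL26,CPS26,GGW26}. Some restriction of this kind is necessary, because phase coexistence destroys the spectral gap already in the Ising model \cite{Tho89}. For a general Hamiltonian at a general temperature, one knows that the constant is positive in each fixed volume \cite{GG26,LWW26}, which gives no information in the thermodynamic limit. On the other hand, Holley's work \cite{Hol71} on classical spin systems suggests that the relative entropy \emph{per site} should decay whether or not there is a phase transition.

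In this article, we prove that it does, and we determine the optimal rate. Let $d\geq 2$, let $\sigma$ be the Gibbs state of a finite-range Hamiltonian on $\Lambda\subset\IZ^d$, and let $(P_t)$ be the Davies semigroup \cite{Dav74} or one of the Gibbs samplers with Gaussian filter from \cite{CKG23,DLL25}, with single-site couplings. We show (Theorem \ref{thm:main}) that its entropy production $\I_\L$ satisfies
\begin{equation*}
D(\rho\Vert\sigma)\leq \frac{C\abs\Lambda}{\ell}+e^{C\ell^{d-1}}\I_\L(\rho)
\end{equation*}
for all integers $\ell\geq 2$, and that every initial state $\rho$ obeys
\begin{equation*}
D(P_{t\ast}(\rho)\Vert\sigma)\leq \frac{C\abs\Lambda}{(\log t)^{1/(d-1)}}
\end{equation*}
for all $t\geq 2$. The constant $C$ depends on the temperature and on local parameters, but not on $\Lambda$. There is no assumption of commutativity, translation invariance or decay of correlations. The first inequality is a weak logarithmic Sobolev inequality in the spirit of \cite{CGG07}, with a defect proportional to the volume. The second one follows from the stronger statement that
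\begin{equation*}
P_t\leq_\cp \exp\bigl(C\abs\Lambda(\log t)^{-1/(d-1)}\bigr)E
\end{equation*}
in the completely positive order, where $E=\tr(\sigma\,\cdot\,)1$. Thus an event that is exponentially unlikely in equilibrium becomes exponentially unlikely along the semigroup after a time that does not depend on the volume.

The closest earlier result we know is due to Bergamaschi, Chen and Vazirani \cite{BCV25}, who build on \cite{CR25}. They show that a state which is stationary up to an error $\eta$ satisfies an area law on a region $X$ up to an error $\abs\Lambda^2\eta^{\lambda}e^{C\abs X}$, for some $\lambda>0$. Our local estimate (Theorem \ref{thm:local}) contains no power of $\abs\Lambda$, is linear in the Dirichlet form, and replaces the volume of $X$ in the exponent by its width, which is of surface order for cubes. The first two properties allow us to sum over regions, and the third yields the optimal rate.

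For classical systems, estimates of surface order come from canonical paths, along which two configurations are exchanged one site at a time \cite{JS89,Sch94,BKMP05}; see \cite{Tem17} for stabilizer Hamiltonians. The energy along such a path changes only by a surface term, and therefore so does the logarithm of the Gibbs weight. For noncommuting Hamiltonians the last inference fails. A bound on $\norm{H-H'}$ gives no bound on $\norm{e^{H/2}e^{-H'/2}}$, and at low temperature the tails of the energy transfer decay too slowly to compensate for the Boltzmann factor.

We get around this problem by regarding the partial exchanges as functions of real time, as in the construction of a crossed product, and damping large energy transfers after every single step. The damping is a Fourier multiplier that is contractive on exponentially weighted $L^2$ spaces, so that the errors of the individual steps add up instead of multiplying (Proposition \ref{prop:swap}). Truncation of the energy transfer is a familiar tool \cite{AKL16,CR25}; what matters here is that it can be iterated without loss.

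In the final section, we show that the exponent $1/(d-1)$ cannot be improved (Proposition \ref{prop:optimal}). We also characterize the geometries for which a result of this type holds: A class of bounded-degree graphs admits a volume-independent decay rate at all temperatures exactly if it is hyperfinite (Theorem \ref{thm:hyperfinite}).

\section{Gibbs samplers and their Dirichlet forms}

In this section, we describe the semigroups to which our results apply and compare their entropy production with their Dirichlet form.

Let $\Lambda$ be a finite graph. For $x\in\Lambda$ let $Z_x$ consist of $x$ and its neighbors, and let $v\geq 2$ be an upper bound for $\abs{Z_x}$. For $X\subset\Lambda$ let $M_X=\bigotimes_{x\in X}M_q(\IC)$. A \emph{Hamiltonian} on $\Lambda$ is an operator
\begin{equation*}
H=\sum_{x\in\Lambda}h_x,\qquad h_x=h_x^\ast\in M_{Z_x},\qquad\norm{h_x}\leq J,
\end{equation*}
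and its \emph{Gibbs state} is $\sigma=e^{-H}/\tr(e^{-H})$. The inverse temperature is absorbed into the constant $J\geq 1$, which is arbitrary. If $\Lambda\subset\IZ^d$ and distinct points are joined whenever $\abs{x-y}_\infty\leq r$, we say that $H$ has \emph{range $r$}.

Throughout, $N$ is an arbitrary matrix algebra that serves as a reference system. Operators and maps on $M_\Lambda$ are extended to $M_\Lambda\otimes N$ by tensoring with the identity. We write $E=\tr(\sigma\,\cdot\,)1$, so that $E_\ast(\rho)=\sigma\otimes\rho_N$ for a density matrix $\rho\in M_\Lambda\otimes N$ with marginal $\rho_N$. The relative entropy is $D(\rho\Vert\omega)=\tr(\rho(\log\rho-\log\omega))$, and $\norm\cdot_2$ is the Hilbert--Schmidt norm.

Let $\delta=[H,\cdot\,]$, and let $a(z)=e^{iz\delta}a=e^{izH}ae^{-izH}$ for $z\in\IC$. Let $w(t)=1/\cosh(2\pi t)$. For self-adjoint $V\in M_\Lambda$ define
\begin{equation}\label{eq:generator}
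\L_V(y)=\int_\IR w(t)\bigl(V(t-\tfrac i2)[V(t),y]+[y,V(t)]V(t+\tfrac i2)\bigr)\,dt.
\end{equation}
This construction goes back to Park \cite{Par00}. Since $\int w(t)e^{i\nu t}\,dt=1/(2\cosh(\nu/4))$, an expansion in eigenvectors of $\delta$ gives $\L_V(y)=Ky+yK^\ast-L^\ast yL$ with $L=V(i/4)$ and some $K\in M_\Lambda$. Moreover, $\L_V(1)=0$. Thus $P_t=e^{-t\L}$ is a quantum Markov semigroup whenever $\L$ is a finite sum of such maps.

A quantum Markov semigroup $(P_t)$ is \emph{KMS-symmetric} if the maps
\begin{equation*}
T_t\colon\sigma^{1/4}y\sigma^{1/4}\mapsto\sigma^{1/4}P_t(y)\sigma^{1/4}
\end{equation*}
are self-adjoint for the Hilbert--Schmidt inner product. Its \emph{Dirichlet form} is then $\E_\L(\xi)=-\frac{d}{dt}|_{t=0}\langle\xi,T_t\xi\rangle$. From $\sigma^{1/2}a=a(i/2)\sigma^{1/2}$ one obtains
\begin{equation*}
\tr(\sigma^{1/2}y_1^\ast\sigma^{1/2}\L_V(y_2))=\int_\IR w(t)\tr\bigl(\sigma^{1/2}[V(t),y_1]^\ast\sigma^{1/2}[V(t),y_2]\bigr)\,dt.
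\end{equation*}
Hence $\L_V$ is KMS-symmetric with Dirichlet form
\begin{equation}\label{eq:form}
\E_V(\xi)=\int_\IR w(t)\norm{V(t+\tfrac i4)\xi-\xi V(t-\tfrac i4)}_2^2\,dt.
\end{equation}
Conversely, every KMS-symmetric generator is a finite sum of maps $\L_V$ \cite{FU07,AC21}; see also \cite[Section 2]{DLL25}.

Fix $\kappa>0$ and a Hilbert--Schmidt orthonormal basis $\mathcal B_x$ of $M_{\{x\}}$ consisting of self-adjoint matrices. For $X\subset\Lambda$ we set
\begin{equation*}
V_A=e^{-\kappa\delta^2}A,\qquad \E_X=\sum_{x\in X}\sum_{A\in\mathcal B_x}\E_{V_A}.
\end{equation*}
The form $\E_X$ does not depend on the choice of the bases.

\begin{definition}[Gibbs sampler]
Let $c_0>0$. A KMS-symmetric quantum Markov semigroup on $M_\Lambda$ is a \emph{Gibbs sampler} with parameters $\kappa$ and $c_0$ if
\begin{equation*}
\E_\L(\xi)\geq c_0\inf_{s\in\IR}\E_\Lambda(\xi(s))
\end{equation*}
for all $N$ and all $\xi\in M_\Lambda\otimes N$. We call it \emph{local} if $\E_\L\geq c_0\E_\Lambda$.
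\end{definition}

From now on, $C$ denotes positive constants that depend only on $v$, $q$, $J$, $\kappa$, $c_0$, and on $d$ and $r$ if $\Lambda\subset\IZ^d$. Their value may change from line to line.

\begin{example}
The generator $\sum_x\sum_{A\in\mathcal B_x}\L_{V_A}$ is the sampler of Ding, Li and Lin \cite{DLL25} with Gaussian filter. We call it the \emph{Gaussian sampler}. Its Dirichlet form is $\E_\Lambda$.

For the other examples, we use \eqref{eq:form} to define $\E_V$ for non-self-adjoint $V$ as well. If both $\Psi=\sum_jL_j^\ast\cdot L_j$ and the generator $\L(y)=Ky+yK^\ast-\Psi(y)$ are KMS-symmetric, then $\E_\L=\sum_j\E_{L_j(-i/4)}$. Indeed, the right side does not depend on the Kraus representation of $\Psi$, there is a representation in which all $L_j(-i/4)$ are self-adjoint, and $\Psi$ determines $\L$ because a KMS-symmetric map of the form $i[G,\cdot\,]$ with $G=G^\ast$ vanishes.

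The sampler of Chen, Kastoryano and Gily\'en \cite{CKG23} has Kraus operators $\gamma(\omega)^{1/2}e^{-\kappa'(\delta-\omega)^2}A$, $\omega\in\IR$, with a Gaussian or Metropolis weight $\gamma$. For $\kappa<\kappa'$ we have $e^{-\kappa\nu^2-\nu/4}=\int p(\omega)e^{-\kappa'(\nu-\omega)^2}\,d\omega$ with a Gaussian $p$, whose width tends to zero as $\kappa\to\kappa'$. If $\kappa$ is close to $\kappa'$, then $\int p^2/\gamma<\infty$, and the Cauchy--Schwarz inequality gives $\E_\Lambda\leq(\int p^2/\gamma)\E_\L$. Thus this is a local Gibbs sampler.

The dissipative part of the Davies generator has Kraus operators $\gamma(\nu)^{1/2}A_\nu$, where $A=\sum_\nu A_\nu$ with $\delta A_\nu=\nu A_\nu$, and $\gamma(-\nu)=e^\nu\gamma(\nu)$. Its Dirichlet form is $\sum_{A,\nu}\gamma(\nu)e^{\nu/2}\E_{A_\nu}$, while the mean of $s\mapsto\E_\Lambda(\xi(s))$ is $\sum_{A,\nu}e^{-2\kappa\nu^2}\E_{A_\nu}(\xi)$. Hence it generates a Gibbs sampler as soon as $\gamma$ is bounded below by a Gaussian.
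\end{example}

The \emph{entropy production} of an invertible density matrix $\rho\in M_\Lambda\otimes N$ is
\begin{equation*}
\I_\L(\rho)=\tr\bigl(\L_\ast(\rho)(\log\rho-\log E_\ast(\rho))\bigr).
\end{equation*}
The next inequality is known with a better constant \cite[Theorem 5.1]{GW26}. We give a short proof, based on an integral formula of the kind found in \cite{BCV25}.

\begin{lemma}\label{lem:production}
If $\L$ is a KMS-symmetric generator and $\rho$ is an invertible density matrix, then $\E_\L(\rho^{1/2})\leq\frac4\pi\I_\L(\rho)$.
\end{lemma}
\begin{proof}
We can assume that $\L=\L_V$. Let $K=\log\rho+H$ and $\psi(z)=\rho^{1/4+iz}V(z)\rho^{1/4-iz}$, so that $\psi'(z)=i\rho^{1/4+iz}[K,V(z)]\rho^{1/4-iz}$. By \eqref{eq:generator} and the fundamental theorem of calculus,
\begin{align*}
\I_\L(\rho)&=\int_\IR w(t)\tr\bigl([K,V(t)](V(t+\tfrac i2)\rho-\rho V(t-\tfrac i2))\bigr)\,dt\\
&=-2\int_{-1/4}^{1/4}\int_\IR w(t)\tr\bigl([K,V(t)]\rho^{\frac12-2y}[K,V(t+2iy)]\rho^{\frac12+2y}\bigr)\,dt\,dy.
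\end{align*}
We shift $t$ to $t-iy$, write $z=t+iy$, use $[K,V(\bar z)]=-[K,V(z)]^\ast$ and take real parts. This gives
\begin{equation*}
\I_\L(\rho)=2\int_{\abs{\Im z}<1/4}\Re w(z)\,\norm{\psi'(z)}_2^2\,d^2z.
\end{equation*}
The map $\zeta=\tanh(\pi z)$ sends this strip conformally onto the unit disk. Normalized arc length corresponds to $w(t)\,dt$ on each of the two boundary lines, and $1-\abs\zeta^2\leq 2\cos(2\pi y)/\cosh(2\pi t)\leq2\Re w(z)$. For $f(\zeta)=\psi(z)$, a comparison of Taylor coefficients shows
\begin{equation*}
\sum_\pm\int_\IR w(t)\norm{\psi(t\pm\tfrac i4)-\psi(0)}_2^2\,dt\leq\frac2\pi\int_{\abs\zeta<1}(1-\abs\zeta^2)\norm{f'(\zeta)}_2^2\,d^2\zeta\leq\frac2\pi\I_\L(\rho).
\end{equation*}
Since $\E_V(\rho^{1/2})=\int w(t)\norm{\psi(t+\frac i4)-\psi(t-\frac i4)}_2^2\,dt$, the claim follows.
\end{proof}

\section{A local logarithmic Sobolev inequality}

In this section, we show that a state whose Dirichlet form on a region $X$ is small is in equilibrium on $X$, up to a boundary term. For this purpose we exchange $X$ site by site with an independent copy in its Gibbs state.

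For $X\subset\Lambda$ let $H_X=\sum_{Z_x\subset X}h_x$ and let $\sigma_X\in M_X$ be its Gibbs state. Let $\partial X$ be the set of all $x\in\Lambda$ for which $Z_x$ meets both $X$ and $\Lambda\setminus X$. The \emph{width} of $X$ is
\begin{equation*}
W(X)=\min\,\max_{1\leq k\leq\abs X}\abs{\partial\{x_1,\dots,x_k\}},
\end{equation*}
where the minimum runs over all enumerations of $X$. Clearly, $\abs{\partial X}\leq W(X)\leq v\abs X$.

\begin{example}\label{ex:cube}
If $\Lambda\subset\IZ^d$ and $X$ is the intersection of $\Lambda$ with a cube of side length $\ell$, then $W(X)\leq C\ell^{d-1}$. Indeed, the boundary of an initial segment for the lexicographic order lies within distance $r$ of the faces of the cube or of one of its cross sections.
\end{example}

Let $c=1/(16Jv^2)$ and $\Sigma=\{\nu\in\IC:\abs{\Im\nu}\leq4\pi\}$. For $0<\epsilon\leq\frac12$ we use the filter
\begin{equation*}
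\chi_\epsilon(\nu)=\exp(-\epsilon\cosh(c\nu)).
\end{equation*}
For $\nu\in\Sigma$ and $j\in\{1,2\}$ we have $\Re\cosh(jc\nu)\geq\frac12\cosh(jc\Re\nu)$. Therefore,
\begin{equation}\label{eq:filter}
\abs{\chi_\epsilon(\nu)}\leq\exp\bigl(-\tfrac\epsilon4e^{c\abs{\Re\nu}}\bigr)\leq1,\qquad\abs{1-\chi_\epsilon(\nu)}\leq\epsilon\cosh(c\Re\nu)
\end{equation}
on $\Sigma$. If $\phi$ is holomorphic near $\Sigma$ and $\abs{\phi(\nu)}\leq Le^{-c\abs{\Re\nu}}$ on $\Sigma$, then a shift of the contour in the Fourier transform gives
\begin{equation}\label{eq:kernel}
\phi(\nu)=\int_\IR\check\phi(u)e^{i\nu u}\,du\quad(\nu\in\IR),\qquad\abs{\check\phi(u)}\leq CLe^{-4\pi\abs u}.
\end{equation}
In this case, $\phi(\delta)a=\int\check\phi(u)a(u)\,du$.

\begin{lemma}\label{lem:single_site}
Let $A\in\mathcal B_x$, $0<\theta\leq\frac12$ and $\tilde A=\chi_\theta(\delta)A$. Then $\norm{\tilde A-A}\leq C\theta$ and
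\begin{equation*}
\norm{\tilde A(t)\xi-\xi\tilde A(t-\tfrac i2)}_2\leq e^{C\log^2\theta}e^{\pi\abs t}\E_{V_A}(\xi)^{1/2}
\end{equation*}
for all $t\in\IR$ and $\xi\in M_\Lambda\otimes N$.
\end{lemma}
\begin{proof}
By \eqref{eq:filter}, the function $\phi_1(\nu)=(1-\chi_\theta(\nu))/\cosh(2c\nu)$ satisfies \eqref{eq:kernel} with $L=4\theta$. Since $A-\tilde A=\frac12\phi_1(\delta)(A(2ic)+A(-2ic))$, the first claim follows from Lemma \ref{lem:analytic}.

The function $\phi_2(\nu)=\chi_\theta(\nu)e^{\kappa\nu^2+\nu/4}$ satisfies \eqref{eq:kernel} with $L=e^{C\log^2\theta}$, because the doubly exponential decay in \eqref{eq:filter} dominates for $\abs{\Re\nu}\geq C\abs{\log\theta}$. As $\tilde A(-i/4)=\phi_2(\delta)V_A$, we have
\begin{equation*}
\tilde A(t)\xi-\xi\tilde A(t-\tfrac i2)=\int_\IR\check\phi_2(u-t)\bigl(V_A(u+\tfrac i4)\xi-\xi V_A(u-\tfrac i4)\bigr)\,du.
\end{equation*}
The second claim follows from the Cauchy--Schwarz inequality and the bound $\int\abs{\check\phi_2(u-t)}^2w(u)^{-1}\,du\leq CL^2e^{2\pi\abs t}$.
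\end{proof}

Now fix a non-empty set $X\subset\Lambda$ with an enumeration $x_1,\dots,x_m$ that realizes $W(X)$, and let $X_k=\{x_1,\dots,x_k\}$. We add a copy of $X$ to the system and set
\begin{equation*}
\hat M=(M_\Lambda\otimes N)\otimes M_X,\qquad\hat H=H\otimes1+1\otimes H_X.
\end{equation*}
For $a\in\hat M$ we write $a(z)=e^{iz\hat H}ae^{-iz\hat H}$. The unitary $s_k=\sum_{A\in\mathcal B_{x_k}}A\otimes A$ swaps the site $x_k$ with its copy. Let $U_0=1$, $U_k=s_kU_{k-1}$ and $U=U_m$.

\begin{lemma}\label{lem:partial_swaps}
If $\abs{\Im z}\leq c$, then $\norm{U_k(z)}\leq e^{\abs{\partial X_k}}$. Moreover, $\norm{U(t)-U}\leq Cm\abs t$ for $t\in\IR$.
\end{lemma}
\begin{proof}
If we regard each site of $X$ together with its copy as a single site, then $\hat H=\sum_x\hat h_x$, where $\hat h_x$ is supported in $Z_x$ and $\norm{\hat h_x}\leq2J$. If $Z_x$ is contained in $X_k$ or disjoint from $X_k$, then $\hat h_x$ commutes with $U_k$. Thus
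\begin{equation*}
[\hat H,U_k]=U_kR_k,\qquad R_k=\sum_{x\in\partial X_k}(U_k\hat h_xU_k-\hat h_x).
\end{equation*}
Lemma \ref{lem:analytic} gives $\norm{R_k(z)}\leq8J\abs{\partial X_k}$ for $\abs{\Im z}\leq c$. Both claims now follow from $\frac d{dz}U_k(z)=iU_k(z)R_k(z)$, the first one by Gr\"onwall's lemma and $8Jc\leq1$.
\end{proof}

The next proposition is the main step. It says that $U$ can be moved through a vector with small Dirichlet form at a cost that is exponential only in the width.

\begin{proposition}\label{prop:swap}
Let $\xi\in M_\Lambda\otimes N$ with $\norm\xi_2=1$, let $\hat\xi=\xi\otimes\sigma_X^{1/2}$ and $0<\theta\leq\frac1{2m}$. There exists $B\in\hat M$ with $\norm B\leq\theta^{-C}e^{C\abs{\partial X}}$ such that
\begin{equation*}
\norm{U\hat\xi-\hat\xi B}_2\leq Cm\theta^{1/2}+e^{C(W(X)+\log^2\theta)}\E_X(\xi)^{1/2}.
\end{equation*}
\end{proposition}
\begin{proof}
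Let $\mathcal F$ be the space of functions $F(z)=\int_\IR f(\nu)e^{i\nu z}\,d\nu$ on $\IC$, where $f$ is an entire $\hat M$-valued function that decays faster than every exponential in $\Sigma$. We write $\norm F_{L^2}^2=\int_\IR\norm{F(t)}_2^2\,dt$. The space $\mathcal F$ is invariant under complex translations. It is also invariant under multiplication by the functions $a(\cdot)$, $a\in\hat M$, since these are finite sums of exponentials with real frequencies.

Let $\Pi_\epsilon\colon\mathcal F\to\mathcal F$ be the map that replaces $f$ by $\chi_\epsilon f$. It commutes with complex translations and with left and right multiplication by constant matrices. By \eqref{eq:filter} and Plancherel's theorem on horizontal lines in $\Sigma$,
\begin{align}
\norm{e^{yt}\Pi_\epsilon F}_{L^2}&\leq\norm{e^{yt}F}_{L^2}\qquad\text{for }\abs y\leq4\pi,\label{eq:contraction}\\
\norm{F-\Pi_\epsilon F}_{L^2}&\leq\epsilon\max_\pm\norm{F(\cdot\pm ic)}_{L^2}.\label{eq:approximation}
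\end{align}

Let $\epsilon_k=\theta e^{-\abs{\partial X_k}}$ and $\tilde s_k=\sum_{A\in\mathcal B_{x_k}}\tilde A\otimes A$ with $\tilde A$ as in Lemma \ref{lem:single_site}. For real $t$ we have $\norm{\tilde s_k(t)-s_k(t)}\leq C\theta$ and hence $\norm{\tilde s_k(t)}\leq1+C\theta$. Note that $(1+C\theta)^m\leq C$. With $g(z)=e^{-z^2}$, we define elements of $\mathcal F$ recursively by
\begin{align*}
F_0&=g,&F_k&=\Pi_{\epsilon_k}\bigl(\tilde s_k(\cdot)F_{k-1}\bigr),\\
B_0&=g,&B_k&=\Pi_{\epsilon_k}\bigl(\tilde s_k(\cdot-\tfrac i2)B_{k-1}\bigr).
\end{align*}

\emph{Step 1: $F_m$ approximates the swap.} Let $Y_k=(F_k-gU_k(\cdot))\hat\xi$. Then $Y_0=0$ and
\begin{equation*}
Y_k=\Pi_{\epsilon_k}\bigl(\tilde s_k(\cdot)Y_{k-1}+g(\tilde s_k(\cdot)-s_k(\cdot))U_{k-1}(\cdot)\hat\xi\bigr)-(1-\Pi_{\epsilon_k})\bigl(gU_k(\cdot)\hat\xi\bigr).
\end{equation*}
By \eqref{eq:approximation} and Lemma \ref{lem:partial_swaps}, the last term has $L^2$ norm at most $C\epsilon_ke^{\abs{\partial X_k}}=C\theta$. Together with \eqref{eq:contraction}, this gives $\norm{Y_k}_{L^2}\leq(1+C\theta)\norm{Y_{k-1}}_{L^2}+C\theta$. Hence
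\begin{equation}\label{eq:step1}
\norm{F_m\hat\xi-gU(\cdot)\hat\xi}_{L^2}\leq Cm\theta.
\end{equation}

\emph{Step 2: $B_k$ is not too large.} The functions $G_k=B_k(\cdot+\frac i2)$ satisfy the recursion $G_k=\Pi_{\epsilon_k}(\tilde s_k(\cdot)G_{k-1})$, which involves $\tilde s_k$ only at real times. Induction with \eqref{eq:contraction} for $y=2\pi$ and for $y=-2\pi$ therefore shows
\begin{equation*}
\norm{e^{2\pi\abs t}\tilde s_k(\cdot)G_{k-1}\eta}_{L^2}\leq C\norm\eta_2
\end{equation*}
for all $\eta\in\hat M$ and $1\leq k\leq m$. The function $\phi_3(\nu)=e^{\nu/2}\chi_{\epsilon_k}(\nu)$ satisfies \eqref{eq:kernel} with $L=\epsilon_k^{-C}$, and
\begin{equation*}
B_k(t)\eta=\int_\IR\check\phi_3(u)\tilde s_k(t+u)G_{k-1}(t+u)\eta\,du.
\end{equation*}
We use $e^{-4\pi\abs u}\leq e^{-2\pi\abs u}e^{-2\pi\abs t}e^{2\pi\abs{t+u}}$, apply the Cauchy--Schwarz inequality and take the supremum over $\norm\eta_2\leq1$. This yields the operator norm bound
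\begin{equation}\label{eq:step2}
\norm{B_k(t)}\leq\epsilon_k^{-C}e^{-2\pi\abs t},\qquad t\in\IR,
\end{equation}
which also holds for $k=0$ with $\epsilon_0=\theta$.

\emph{Step 3: $F_m\hat\xi$ is close to $\hat\xi B_m$.} Let $\Xi_k=F_k\hat\xi-\hat\xi B_k$ and $\zeta_k(z)=\tilde s_k(z)\hat\xi-\hat\xi\tilde s_k(z-\frac i2)$. Then $\Xi_0=0$, and we have the exact recursion
\begin{equation*}
\Xi_k=\Pi_{\epsilon_k}\bigl(\tilde s_k(\cdot)\Xi_{k-1}+\zeta_kB_{k-1}\bigr).
\end{equation*}
Since $\sigma_X$ is the Gibbs state of $H_X$,
\begin{equation*}
\zeta_k(t)=\sum_{A\in\mathcal B_{x_k}}\bigl(\tilde A(t)\xi-\xi\tilde A(t-\tfrac i2)\bigr)\otimes e^{itH_X}Ae^{-itH_X}\sigma_X^{1/2}.
\end{equation*}
Thus $\norm{\zeta_k(t)}_2\leq e^{C\log^2\theta}e^{\pi\abs t}\E_{\{x_k\}}(\xi)^{1/2}$ by Lemma \ref{lem:single_site}. From \eqref{eq:contraction}, \eqref{eq:step2} and $m\leq1/\theta$ we conclude
\begin{equation}\label{eq:step3}
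\norm{\Xi_m}_{L^2}\leq C\sum_{k=1}^m\norm{\zeta_kB_{k-1}}_{L^2}\leq e^{C(W(X)+\log^2\theta)}\E_X(\xi)^{1/2}.
\end{equation}

\emph{Step 4: Return to time zero.} Let $\tau=\theta^{1/2}$ and $B=\int_0^\tau B_m(t)\,dt/\int_0^\tau g(t)\,dt$. The bound for $\norm B$ follows from \eqref{eq:step2}. By Lemma \ref{lem:partial_swaps} and the Cauchy--Schwarz inequality,
\begin{equation*}
\norm{U\hat\xi-\hat\xi B}_2\leq Cm\tau+C\tau^{-1/2}\norm{gU(\cdot)\hat\xi-\hat\xi B_m}_{L^2}.
\end{equation*}
It remains to insert \eqref{eq:step1} and \eqref{eq:step3}.
\end{proof}

For a density matrix $\rho\in M_\Lambda\otimes N$ let $\rho_{X^c}=\tr_X\rho$, so that $X^c$ includes the reference system. We set
\begin{equation*}
D_X(\rho)=D(\rho\Vert\sigma_X\otimes\rho_{X^c})=-S(X|X^c)_\rho-\tr(\rho\log\sigma_X),
\end{equation*}
where $S(X|X^c)$ is the conditional entropy. In particular, $D_\Lambda(\rho)=D(\rho\Vert E_\ast(\rho))$. Since $\abs{S(X|X^c)}\leq\abs X\log q$ and $\norm{\log\sigma_X}\leq C\abs X$, we always have
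\begin{equation}\label{eq:trivial}
D_X(\rho)\leq C\abs X.
\end{equation}

\begin{theorem}[Local logarithmic Sobolev inequality]\label{thm:local}
For every non-empty $X\subset\Lambda$, every $\epsilon\in(0,\frac12]$ and every density matrix $\rho\in M_\Lambda\otimes N$, one has
\begin{equation*}
D_X(\rho)\leq C(\abs{\partial X}+\epsilon)+e^{C(W(X)+\log^2(\abs X/\epsilon))}\E_X(\rho^{1/2}).
\end{equation*}
\end{theorem}
\begin{proof}
Let $m=\abs X$ and $\xi=\rho^{1/2}$. We first prove
\begin{equation}\label{eq:local_prelim}
D_X(\rho)\leq C(\abs{\partial X}+\log(2m))+e^{C(W(X)+\log^2(2m))}\E_X(\xi).
\end{equation}
We apply Proposition \ref{prop:swap} with $\theta$ a small constant multiple of $m^{-4}$, so that the first error term is at most $\frac1{8m}$. If the second error term exceeds $\frac1{8m}$, then \eqref{eq:local_prelim} follows from \eqref{eq:trivial}. Otherwise, $\zeta=U\hat\xi B$ satisfies $\norm{\zeta-\hat\xi}_2\leq\frac1{4m}$.

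Let $\rho'$ be the partial trace of $\zeta\zeta^\ast/\norm\zeta_2^2$ over the copy of $X$. Then $\norm{\rho'-\rho}_1\leq1/m$. As $\zeta\zeta^\ast\leq\norm B^2U(\rho\otimes\sigma_X)U$, we also have $\rho'\leq2\norm B^2\,\sigma_X\otimes\rho_{X^c}$. By operator monotonicity of the logarithm,
\begin{equation*}
D_X(\rho')\leq D(\rho'\Vert\sigma_X\otimes\rho_{X^c})\leq\log(2\norm B^2)\leq C(\abs{\partial X}+\log(2m)).
\end{equation*}
By the Alicki--Fannes--Winter inequality \cite[Lemma 2]{Win16}, the conditional entropies of $\rho$ and $\rho'$ differ by at most $\norm{\rho-\rho'}_1m\log q+2\log2$. Hence $D_X(\rho)\leq D_X(\rho')+C$, which proves \eqref{eq:local_prelim}.

To remove the logarithm from the first term, we apply \eqref{eq:local_prelim} to the disjoint union of $n$ copies of $\Lambda$, the union of the $n$ copies of $X$ and the state $\rho^{\otimes n}$. The quantities $D_X$, $\E_X$ and $\abs{\partial X}$ are multiplied by $n$. Enumerating one copy after the other shows that the width is at most $W(X)+(n-1)\abs{\partial X}$. Let $\lambda=\log(m/\epsilon)$ and $n=\lceil\lambda/(\abs{\partial X}+\epsilon)\rceil$. Then
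\begin{equation*}
(n-1)\abs{\partial X}\leq\lambda,\qquad\log(2nm)\leq C\lambda\leq Cn(\abs{\partial X}+\epsilon),
\end{equation*}
and division by $n$ gives the claim.
\end{proof}

For the metastable states of \cite{BCV25}, this gives an area law on cubes whose surface, rather than volume, is logarithmic in the lifetime. In exchange, we lose the explicit constant in front of the boundary term.

\begin{corollary}
Let $d\geq2$, let $H$ have range $r$ on $\Lambda\subset\IZ^d$, and let $\L$ generate a local Gibbs sampler. If a density matrix $\rho\in M_\Lambda$ satisfies $\norm{\L_\ast(\rho)+i[H,\rho]}_1\leq\eta$, then
\begin{equation*}
D(\rho\Vert\rho_X\otimes\rho_{X^c})\leq C\ell^{d-1}+e^{C\ell^{d-1}}\abs\Lambda\eta
\end{equation*}
for every cube $X\subset\Lambda$ of side length $\ell$.
\end{corollary}
\begin{proof}
Let $\rho'=\frac12(\rho+\sigma)$. The commutator with $H$ produces no entropy and $\norm{\log\rho'-\log\sigma}\leq C\abs\Lambda$, so that $\I_\L(\rho')\leq C\abs\Lambda\eta$. The conditional entropy of $\rho'$ exceeds the mean of those of $\rho$ and $\sigma$ by at most $\log2$. Thus $D(\rho\Vert\rho_X\otimes\rho_{X^c})\leq D_X(\rho)\leq2D_X(\rho')+2\log2$. Now apply Theorem \ref{thm:local}, Example \ref{ex:cube} and Lemma \ref{lem:production}.
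\end{proof}

\section{Reduction to blocks and main result}

In this section, we sum the local inequality over the blocks of a partition and turn the result into a bound for the semigroup. As usual, $\Phi\leq_\cp\Psi$ means that $\Psi-\Phi$ is completely positive.

\begin{proposition}\label{prop:partition}
Let $\mathcal P$ be a partition of $\Lambda$, let $\epsilon\in(0,\frac12]$ and
\begin{equation*}
\mu=\epsilon\abs\Lambda+\sum_{X\in\mathcal P}\abs{\partial X},\qquad W=\max_{X\in\mathcal P}\bigl(W(X)+\log^2(\abs X/\epsilon)\bigr).
\end{equation*}
If $\L$ generates a Gibbs sampler, then every density matrix $\rho\in M_\Lambda\otimes N$ satisfies
\begin{equation*}
D(\rho\Vert E_\ast(\rho))\leq C\mu+e^{CW}\E_\L(\rho^{1/2}).
\end{equation*}
\end{proposition}
\begin{proof}
The chain rule and strong subadditivity of the entropy give $S(\Lambda|N)_\rho\geq\sum_{X\in\mathcal P}S(X|X^c)_\rho$. Moreover,
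\begin{equation*}
\Bigl\lVert\log\sigma-\sum_{X\in\mathcal P}\log\sigma_X\Bigr\rVert\leq2\Bigl\lVert H-\sum_{X\in\mathcal P}H_X\Bigr\rVert\leq2J\mu.
\end{equation*}
As $\mathcal P$ has at most $\abs\Lambda$ blocks, Theorem \ref{thm:local} implies
\begin{equation*}
D(\rho\Vert E_\ast(\rho))\leq2J\mu+\sum_{X\in\mathcal P}D_X(\rho)\leq C\mu+e^{CW}\E_\Lambda(\rho^{1/2}).
\end{equation*}
The left side does not change if $\rho$ is replaced by $\rho(s)$. Taking the infimum over $s\in\IR$ finishes the proof.
\end{proof}

The passage from defective logarithmic Sobolev inequalities to heat kernel bounds is classical \cite{DS84}. The first half of the next proof is a version with reference system of the argument for the decay of the sandwiched R\'enyi divergence of order two in \cite{MF18}. For the role of the completely positive order in entropy decay, see \cite{GJLL25}.

\begin{lemma}\label{lem:cp}
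Let $(P_t)$ be KMS-symmetric and $\mu,\tau>0$. If $D(\rho\Vert E_\ast(\rho))\leq\mu+\tau\E_\L(\rho^{1/2})$ for all $N$ and all density matrices $\rho\in M_\Lambda\otimes N$, then
\begin{equation*}
P_t\leq_\cp\exp(\mu+C\abs\Lambda e^{-t/\tau})E
\end{equation*}
for all $t\geq0$.
\end{lemma}
\begin{proof}
For positive definite $\xi\in M_\Lambda\otimes N$ let $b(\xi)=\tr_\Lambda(\sigma^{1/4}\xi\sigma^{1/4})\in N$. The matrices $\xi_t=T_t\xi$ are positive and satisfy $b(\xi_t)=b(\xi)$. Let $\rho_t=\xi_t^2/\norm{\xi_t}_2^2$ and $f(t)=2\log(\norm{\xi_t}_2/\norm{b(\xi)}_2)$. The standard bound $D(\rho\Vert\omega)\geq-2\log\tr(\rho^{1/2}\omega^{1/2})$ and the Cauchy--Schwarz inequality give
\begin{equation*}
D(\rho_t\Vert E_\ast(\rho_t))\geq-2\log\frac{\tr\bigl(b(\xi)(\rho_t)_N^{1/2}\bigr)}{\norm{\xi_t}_2}\geq f(t).
\end{equation*}
Thus $f(0)\leq C\abs\Lambda$ by \eqref{eq:trivial}, and $f'(t)=-2\E_\L(\rho_t^{1/2})\leq-\frac2\tau(f(t)-\mu)$. It follows that $f(t/2)\leq\mu_t$, where $\mu_t=\mu+C\abs\Lambda e^{-t/\tau}$. By symmetry,
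\begin{equation}\label{eq:bilinear}
\langle\eta,T_t\xi\rangle\leq\norm{T_{t/2}\eta}_2\norm{T_{t/2}\xi}_2\leq e^{\mu_t}\norm{b(\eta)}_2\norm{b(\xi)}_2
\end{equation}
for all positive definite $\xi$ and $\eta$.

Let $a\in N$ be the square root of the geometric mean of $b(\xi)^{-1}$ and $b(\eta)$, so that $ab(\xi)a=a^{-1}b(\eta)a^{-1}$. If we replace $\xi$ by $a\xi a$ and $\eta$ by $a^{-1}\eta a^{-1}$, the left side of \eqref{eq:bilinear} stays the same, and we obtain
\begin{equation*}
\langle\eta,T_t\xi\rangle\leq e^{\mu_t}\tr(b(\eta)b(\xi))=e^{\mu_t}\langle\eta,\sigma^{1/2}\otimes b(\xi)\rangle.
\end{equation*}
Hence $T_t\xi\leq e^{\mu_t}\sigma^{1/2}\otimes b(\xi)$. For $\xi=\sigma^{1/4}y\sigma^{1/4}$ this reads $P_t(y)\leq e^{\mu_t}E(y)$. Since $N$ and the positive definite element $y\in M_\Lambda\otimes N$ are arbitrary, the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $\Lambda\subset\IZ^d$ be finite, let $H$ be a Hamiltonian of range $r$ on $\Lambda$, and let $(P_t)$ be a Gibbs sampler with generator $\L$. There is a constant $C$, depending only on $d$, $r$, $q$, $J$, $\kappa$ and $c_0$, such that the following statements hold for every matrix algebra $N$ and every density matrix $\rho\in M_\Lambda\otimes N$.
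\begin{itemize}
\item[(a)] For all integers $\ell\geq2$,
\begin{equation*}
D(\rho\Vert E_\ast(\rho))\leq\frac{C\abs\Lambda}\ell+e^{C\ell^{d-1}}\E_\L(\rho^{1/2}).
\end{equation*}
If $\rho$ is invertible, then $\E_\L(\rho^{1/2})$ can be replaced by $\I_\L(\rho)$.
\item[(b)] $P_t\leq_\cp\exp\bigl(C\abs\Lambda(\log t)^{-1/(d-1)}\bigr)E$ for all $t\geq2$.
\item[(c)] $D(P_{t\ast}(\rho)\Vert E_\ast(\rho))\leq C\abs\Lambda(\log t)^{-1/(d-1)}$ for all $t\geq2$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Tile $\IZ^d$ by cubes of side length $\ell$, shift the tiling by a uniformly random vector in $\{0,\dots,\ell-1\}^d$, and let $\mathcal P$ consist of the non-empty intersections of the cubes with $\Lambda$. A given set $Z_x$ meets more than one block with probability at most $2rd/\ell$, and it never meets more than $v$ blocks. Hence $\sum_{X\in\mathcal P}\abs{\partial X}\leq C\abs\Lambda/\ell$ for some shift. We apply Proposition \ref{prop:partition} with $\epsilon=1/\ell$. By Example \ref{ex:cube} and $d\geq2$, we have $W\leq C\ell^{d-1}$. The statement about $\I_\L$ follows from Lemma \ref{lem:production}.

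(b) Let $C_1$ be the constant obtained in (a). For large $t$ we choose the largest $\ell$ with $e^{C_1\ell^{d-1}}\leq\sqrt t$. Lemma \ref{lem:cp} then bounds $P_t$ by $\exp(C\abs\Lambda(\ell^{-1}+e^{-\sqrt t}))E$, as required. For bounded $t$ we take $\ell=2$.

(c) This follows from (b) and the operator monotonicity of the logarithm.
\end{proof}

\begin{remark}
Adding the Hamiltonian part $-i\delta$ to $\L$ does not change the entropy production. By (a) and Gr\"onwall's lemma, (c) also holds for the resulting semigroup. We leave out $d=1$, where exponential decay is available \cite{CDL26,CPS26,GGW26}.
\end{remark}

\begin{corollary}\label{cor:consequences}
In the situation of Theorem \ref{thm:main}, let $t\geq2$ and $\mu_t=C\abs\Lambda(\log t)^{-1/(d-1)}$.
\begin{itemize}
\item[(a)] The mutual information between the system at time $t$ and any reference system is at most $\mu_t$.
\item[(b)] The generator $\L$ has at most $e^{1+\mu_t}$ eigenvalues in $[0,1/t]$.
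\item[(c)] Suppose that $H=\beta K_\Lambda$, where $K_\Lambda$ is the Hamiltonian of a fixed translation-invariant finite-range interaction on the cube $\Lambda$, and let $p(\beta)=\lim_\Lambda\abs\Lambda^{-1}\log\tr(e^{-\beta K_\Lambda})$. For all but countably many $\beta>0$ and every $\epsilon>0$, there are $a,t_0>0$ with the following property: For all large cubes, all initial states and all $t\geq t_0$, a measurement of $K_\Lambda/\abs\Lambda$ at time $t$ differs from $-p'(\beta)$ by more than $\epsilon$ with probability at most $e^{-a\abs\Lambda}$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) The mutual information is bounded by $D(P_{t\ast}(\rho)\Vert\sigma\otimes\rho_N)$.

(b) As a linear map, a completely positive map with Kraus operators $L_j$ has trace $\sum_j\abs{\tr L_j}^2\geq0$, and $E$ has trace one. Thus the eigenvalues of $P_t$ sum to at most $e^{\mu_t}$.

(c) The convex function $p$ is differentiable outside a countable set. At a point of differentiability, the exponential Chebyshev inequality yields $a>0$ such that the event in question has probability at most $e^{-2a\abs\Lambda}$ in the state $\sigma$ for large $\Lambda$. Since $P_{t\ast}(\rho)\leq e^{\mu_t}\sigma$, it suffices to choose $t_0$ with $\mu_{t_0}\leq a\abs\Lambda$.
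\end{proof}

\begin{remark}
Part (a) says that $n$ spins in contact with such a heat bath cannot retain more than $Cn(\log t)^{-1/(d-1)}$ bits for a time $t$. This is a thermal counterpart, for arbitrary Hamiltonians, of the tradeoff of Bravyi, Poulin and Terhal for local classical codes \cite{BPT10}, with $\log t$ in the role of the code distance.
\end{remark}

\section{Optimality through metastability}

So far we have only proved upper bounds. In this section, we use metastable states of classical Ising models to show that the rate in Theorem \ref{thm:main} is optimal and that a geometric assumption on $\Lambda$ is necessary.

Let $q=2$, let $H$ be diagonal in the product basis, and take normalized Pauli matrices and the normalized identity for $\mathcal B_x$. Each $V_A$ is then either diagonal or a spin flip times a diagonal matrix. Hence the Gaussian sampler leaves the diagonal invariant. It acts there as a $\sigma$-reversible Glauber dynamics, in which a spin flip that changes the energy by $\nu$ occurs at rate $e^{-\nu/2-2\kappa\nu^2}\leq C$. We identify diagonal density matrices with probability measures. The mechanism behind the next result is the slow nucleation in a weak field studied by Schonmann \cite{Sch94}.

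\begin{proposition}\label{prop:optimal}
Let $d\geq2$ and $\kappa>0$. There are $J,a,t_0>0$ such that for every $t\geq t_0$ there exist arbitrarily large sets $\Lambda\subset\IZ^d$, Hamiltonians of range one with $\norm{h_x}\leq J$, and states $\rho$ for which the Gaussian sampler satisfies
\begin{equation*}
D(P_{t\ast}(\rho)\Vert\sigma)\geq a\abs\Lambda(\log t)^{-1/(d-1)}.
\end{equation*}
\end{proposition}
\begin{proof}
Let $\sigma_0$ be the Gibbs measure of the zero-field Ising model with free boundary conditions on a cube of side length $L$, and let $\mathsf m$ be the sum of the spins. At a fixed, sufficiently low temperature, there are $m_0,\tau\in(0,1)$ such that
\begin{equation*}
\sigma_0(\abs{\mathsf m}\leq m_0L^d)\leq e^{-\tau L^{d-1}}
\end{equation*}
for all large $L$; see \cite{CGMS96} for $d=2$ and \cite{Pis96} for $d\geq3$. We add the field $h=\tau/(4L)$, so that $\sigma$ is proportional to $e^{h\mathsf m}\sigma_0$ and $\abs{h\mathsf m}\leq\tau L^{d-1}/4$.

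Let $\Omega=\{\mathsf m<-m_0L^d/2\}$ and let $\Omega'\subset\Omega$ consist of the configurations from which one flip leads out of $\Omega$. By spin-flip symmetry, $\sigma_0(\Omega)\geq\frac14$ and $\int e^{h\mathsf m}\,d\sigma_0\geq1$. Therefore,
\begin{equation*}
\sigma(\Omega)\leq e^{-\tau m_0L^{d-1}/8},\qquad\frac{\sigma(\Omega')}{\sigma(\Omega)}\leq4e^{-\tau L^{d-1}/2}.
\end{equation*}
Let $\rho=\sigma(\,\cdot\mid\Omega)$. Since $P_{s\ast}(\rho)\leq\sigma/\sigma(\Omega)$ for all $s\geq0$, probability leaves $\Omega$ at a rate of at most $CL^de^{-\tau L^{d-1}/2}$. If $L$ is large and $t\leq e^{\tau L^{d-1}/4}$, then $P_{t\ast}(\rho)(\Omega)\geq\frac12$, and the data processing inequality gives
\begin{equation*}
D(P_{t\ast}(\rho)\Vert\sigma)\geq\frac{\tau m_0}{16}L^{d-1}-\log2.
\end{equation*}
The claim follows by taking the smallest $L$ with $t\leq e^{\tau L^{d-1}/4}$ and any number of separated copies of this system.
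\end{proof}

A class $\mathcal G$ of finite graphs is called \emph{hyperfinite} \cite{Ele07} if for every $\epsilon>0$ there is $K\in\IN$ such that every $\Lambda\in\mathcal G$ has a partition into sets of size at most $K$ with at most $\epsilon\abs\Lambda$ edges between different sets. Examples are the planar graphs of bounded degree and the finite subgraphs of a Cayley graph of an amenable group.

\begin{theorem}\label{thm:hyperfinite}
Let $\mathcal G$ be a class of finite graphs of uniformly bounded degree that is closed under taking induced subgraphs. Then $\mathcal G$ is hyperfinite if and only if any one of the following statements holds for all choices of $q$, $J$, $\kappa$, $c_0$ and $\epsilon>0$.
\begin{itemize}
\item[(i)] There is $\tau>0$ such that $D(\rho\Vert E_\ast(\rho))\leq\epsilon\abs\Lambda+\tau\E_\L(\rho^{1/2})$ for all Gibbs samplers on graphs $\Lambda\in\mathcal G$, all $N$ and all $\rho$.
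\item[(ii)] There is $t>0$ such that $P_t\leq_\cp e^{\epsilon\abs\Lambda}E$ for all Gibbs samplers on graphs $\Lambda\in\mathcal G$.
\item[(iii)] There is $t>0$ such that $D(P_{t\ast}(\rho)\Vert\sigma)\leq\epsilon\abs\Lambda$ for all Gibbs samplers on graphs $\Lambda\in\mathcal G$ and all states $\rho$ on $M_\Lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
For any partition, $\sum_X\abs{\partial X}$ is at most four times the number of edges between different blocks, and $W(X)\leq v\abs X$. Thus hyperfiniteness implies (i) by Proposition \ref{prop:partition}. Lemma \ref{lem:cp} shows that (i) implies (ii), and (ii) clearly implies (iii).

Now suppose that $\mathcal G$ is not hyperfinite. Write $e(Y)$ for the number of edges leaving a set $Y$. There is $\alpha>0$ such that for every $K$, some non-empty graph $\Lambda\in\mathcal G$ satisfies
\begin{equation}\label{eq:expansion}
e(Y)\geq\alpha\abs Y\qquad\text{for all }Y\subset\Lambda\text{ with }\abs Y\leq K.
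\end{equation}
Indeed, otherwise we could successively remove sets that violate \eqref{eq:expansion} from any graph in $\mathcal G$, and this would produce the partitions required for hyperfiniteness.

On such a graph we identify a spin configuration with its set $Y$ of plus spins and let $H(Y)=\beta(e(Y)-\frac\alpha2\abs Y)$. Let $\Omega$ be the set of configurations all of whose connected components have at most $K$ elements, and let $\rho=\sigma(\,\cdot\mid\Omega)$. By \eqref{eq:expansion}, deleting a component of size $k$ from a configuration in $\Omega$ lowers the energy by at least $\beta\alpha k/2$. Each vertex lies in at most $(3v)^k$ connected sets of size $k$. Hence we can fix $\beta\geq8/\alpha$, independently of $K$, such that under $\rho$ a given vertex lies in a component of size at least $k$ with probability at most $4^{-k}$. In particular, the mean of $\abs Y$ under $\rho$ is at most $\abs\Lambda/4$.

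We start both the Glauber dynamics and its restriction to $\Omega$ in the same sample of $\rho$, and couple them so that they flip together as often as possible. The restricted process is stationary. A new disagreement at $x$ arises at rate at most $C$, and only if there is already one in $Z_x$ or if the flip would take the restricted process out of $\Omega$. In the second case, a neighbor of $x$ lies in a component of size at least $K/v$. Thus the expected number $u(t)$ of disagreements satisfies
\begin{equation*}
u(0)=0,\qquad u'(t)\leq Cu(t)+C4^{-K/v}\abs\Lambda.
\end{equation*}
Given $t$, we can therefore choose $K$ so large that the mean of $\abs Y$ under $P_{t\ast}(\rho)$ is at most $\abs\Lambda/2$. The mean energy is then at least $-\beta\alpha\abs\Lambda/4$, while $\log\tr(e^{-H})\geq-H(\Lambda)=\beta\alpha\abs\Lambda/2$. Consequently,
\begin{equation*}
D(P_{t\ast}(\rho)\Vert\sigma)\geq\Bigl(\frac{\beta\alpha}4-\log2\Bigr)\abs\Lambda>\abs\Lambda.
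\end{equation*}
As $t$ was arbitrary, (iii) fails.
\end{proof}

\appendix
\section{Local observables at complex times}

The following estimate is standard (compare \cite[Theorem 6.2.4]{BR97}). We record the version with the constants used above. The local dimensions are arbitrary.

\begin{lemma}\label{lem:analytic}
Let $K=\sum_{x\in\Lambda}k_x$, where $k_x$ is self-adjoint, supported in $Z_x$, and $\norm{k_x}\leq2J$. If $a$ is supported in one of the sets $Z_x$, then $\norm{e^{izK}ae^{-izK}}\leq2\norm a$ for $\abs{\Im z}\leq1/(8Jv^2)$.
\end{lemma}
\begin{proof}
A non-zero $j$-fold commutator of $a$ with terms $k_x$ is supported on at most $(j+1)v$ sites, and these meet at most $(j+1)v^2$ of the sets $Z_x$. Each further commutator increases the norm by a factor of at most $4J$. Hence the $n$-fold commutator of $a$ with $K$ has norm at most $n!(4Jv^2)^n\norm a$. Summing the exponential series proves the claim for imaginary $z$, and the real part of $z$ does not affect the norm.
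\end{proof}

\end{document}
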